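# Duality and Morita rigidity for second- and higher-order algebraic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Mahmoud identified second-order equational presentations with second-order algebraic theories, and their algebras with functorial models. We extend this correspondence to a duality, for every order and every set of sorts, with an intrinsically described class of categories. We then ask how much of a one-sorted theory its bare category of models determines. Our main result is a rigidity theorem. Take a consistent theory of finite order $n\ge2$ with arbitrary binding operators and first-order axioms. Every Morita equivalent theory of order at least $n$ has order exactly $n$, and arises from a matrix power by an invertible idempotent. For ordinary varieties, the category of $n$th-order models determines both $n$ and the variety, for all $2\le n\le\omega$. Finite examples show that rigidity fails for general second-order axioms.

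## 1. Previous results

Fiore and Mahmoud [FM, Theorems 6.6 and 7.6] prove that one-sorted second-order presentations are equivalent to second-order algebraic theories, and that the algebras of a presentation are the product-preserving functors on its theory. (Translations are understood up to provable equality.) In their concluding section they propose the study of Morita equivalence, that is, of when two theories have equivalent categories of models.

The strongest simply typed extension I know is due to Arkor and McDermott [AM, Ar]. They treat all orders and arbitrary sets of sorts. They prove that the categories of models, which they call term algebras, are locally strongly presentable. They also describe theories of order $n+1$ as certain monads on the category of theories of order $n$. Uemura [U] proves a dependently typed analogue of the universal property underlying [FM].

At first order, Lawvere [L1] characterised the categories of models, and Adámek, Lawvere and Rosický [ALR] proved a duality. McKenzie [McK] showed that Morita equivalence is generated by matrix powers and invertible idempotents; see also [P]. The duality of [ALR] recovers the idempotent completion of a higher-order theory from its models. It does not say which objects of that completion can serve as the base sort, or whether the order and the first-order part can be recovered.

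Theorems A and B below follow from first-order duality and one lemma. The main new results are Theorems C and D, and Theorem E shows that the hypothesis on axioms cannot be dropped.

## 2. Definitions and results

### Theories

Types over a set $S$ of sorts are built with $\to$. Their *level* is given by $\ell(s)=0$ and $\ell(\sigma\to\tau)=\max(\ell\sigma+1,\ell\tau)$. Fix $1\le n\le\omega$. An *$n$-type* has level $<n$. A type $\sigma$ is *bindable* if $\ell\sigma+1<n$.

A *theory of order $n$* is a category whose objects are the finite lists of $n$-types. It is equipped with projections making each list the product of its entries, and with evaluations making each $\sigma\to\tau$ an exponential. Morphisms are identity-on-objects functors preserving these maps. This defines $\mathbf{Law}_n(S)$. By the universal property of the theory of equality, it is equivalent to the category in [AM]. For $n=2$ and one sort it is the category $\mathbf{SOAT}$ of [FM].

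Write $\operatorname{Mod}L$ for the category of finite-product-preserving functors $L\to\mathbf{Set}$, and $\operatorname{Kar}L$ for the idempotent completion.

A family $X=(X_s)$ in a category $C$ with finite products is an *$n$-frame* if the recursion $X_{\sigma\to\tau}=X_\tau^{X_\sigma}$ defines $X_\tau$ for all $n$-types, with $X_\sigma$ exponentiable for every bindable $\sigma$. A frame gives a theory $\operatorname{Th}_n(C,X)$ with hom-sets $C(X_\Gamma,X_\Delta)$.

Let $\langle X\rangle_j$ be the full subcategory of retracts of finite products of the $X_\tau$ with $\ell\tau<j$. The frame is an *$n$-generator* if $\langle X\rangle_n=C$. The sorts of a theory $L$ form an $n$-generator $X$ of $\operatorname{Kar}L$. The *underlying variety* of $L$ is $\operatorname{Mod}\langle X\rangle_1$.

### Duality

An object $P$ of a category $K$ is *perfectly presentable* if $K(P,-)$ preserves sifted colimits. A *variety of order $n$* is a locally small cocomplete category $K$ with a family $P=(P_s)$ such that:

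1. each $P_s$ is perfectly presentable;
2. $P$ is an $n$-frame in $K^{\mathrm{op}}$;
3. the functors $K(P_\tau,-)$ jointly reflect isomorphisms.

A morphism $(K',P')\to(K,P)$ is a functor $U:K'\to K$ that preserves sifted colimits and has a left adjoint $U_!$, together with isomorphisms $U_!P_s\cong P'_s$. We require the canonical maps
$$P_\sigma+UA\longrightarrow U(U_!P_\sigma+A)$$
to be invertible for bindable $\sigma$. Morphisms are taken up to natural isomorphism compatible with the given isomorphisms. Call the resulting category $\mathbf{Var}_n(S)$.

**Theorem A.** *For all $S$ and $1\le n\le\omega$, the functor $\operatorname{Mod}$ gives an equivalence $\mathbf{Law}_n(S)^{\mathrm{op}}\simeq\mathbf{Var}_n(S)$.*

In particular, a locally small category is equivalent to the algebras of a Fiore–Mahmoud presentation exactly when it is cocomplete and has a perfectly presentable object $P$ such that $P+(-)$ has a left adjoint and the functors $K(P,\,k\cdot P+(-))$, $k\ge0$, jointly reflect isomorphisms.

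### Morita equivalence

All remaining theorems concern one-sorted theories, with base type $o$.

Let $L$ have order 2, and let $\varepsilon:X\to X$ be an idempotent with image $Y$. Call $\operatorname{Th}_2(\operatorname{Kar}L,Y)$ a *full corner* of $L$ if $X$ and $X^X$ lie in $\langle Y\rangle_2$.

**Theorem B.** *Two theories $L,L'$ of order $n$ are Morita equivalent if and only if $L'\cong\operatorname{Th}_n(\operatorname{Kar}L,Y)$ for an $n$-generator $Y$. For $n=2$, this holds if and only if both are isomorphic to full corners of one second-order theory.*

An equivalence $\operatorname{Mod}L\simeq\operatorname{Mod}L'$ identifies the idempotent completions, and so gives two generators $X,Y$ in one category. Call the equivalence *first-order* if $\langle X\rangle_1=\langle Y\rangle_1$. This says that $Y$ is the image of an idempotent on some $X^k$ and that $X$ is a retract of a power of $Y$. These are McKenzie's two constructions: a matrix power followed by an invertible idempotent. Every such $Y$ is an $n$-generator.

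A *presentation with first-order axioms* consists of a set $\Sigma=\Sigma_0\sqcup\Sigma_1$ of constants of level $\le n$, where those in $\Sigma_0$ have types $o^k\to o$, and a set $E$ of ordinary equations between $\Sigma_0$-terms. The constants of $\Sigma_1$ are arbitrary binding operators. The presentation is *consistent* if $E$ does not prove $x=y$.

Let $\Lambda(\Sigma,E)$ be the cartesian closed category of contexts and simply typed terms modulo $\beta\eta E$. Put
$$L_n(\Sigma,E)=\operatorname{Th}_n(\Lambda(\Sigma,E),o).$$
For $n=2$ this is the classifying theory of [FM], by Lemma 2 below.

**Theorem C (rigidity).** *Let $2\le n<\omega$, and let $(\Sigma,E)$ be a consistent presentation with first-order axioms. Let $L'$ be any theory of order $m$, where $n\le m\le\omega$. If $\operatorname{Mod}L_n(\Sigma,E)\simeq\operatorname{Mod}L'$, then $m=n$ and the equivalence is first-order. In particular, the underlying varieties are equivalent.*

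An ordinary equational theory $T$ is the case $\Sigma_1=\varnothing$. Write $\operatorname{Alg}T$ for its variety.

**Theorem D.** *For consistent ordinary equational theories $T,T'$ and $2\le n,m\le\omega$,*
$$\operatorname{Mod}L_n(T)\simeq\operatorname{Mod}L_m(T')\iff n=m\ \text{ and }\ \operatorname{Alg}T\simeq\operatorname{Alg}T'.$$

By [FM, Proposition 7.5], a model of $L_2(T)$ is an abstract clone with $T$-operations that commute with substitution. Such operations are determined by their values on projections, so $\operatorname{Mod}L_2(T)$ is the coslice $T/\mathbf{Clone}$. Thus $T/\mathbf{Clone}\simeq T'/\mathbf{Clone}$ exactly when the two varieties are equivalent.

**Theorem E.** *Let $G$ be a finite group. Up to isomorphism, the second-order theories whose category of models is equivalent to Boolean algebras with a $G$-action are exactly the theories $\operatorname{Th}_2(G\text{-}\mathbf{Set},X)$, where $X$ is a finite faithful $G$-set with a fixed point and at least two elements. For $G=\mathbb Z/2^k$ with $k\ge1$, these theories have at least $k+1$ pairwise inequivalent underlying varieties.*

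## 3. Proofs of Theorems A and B

We use the following standard facts [ALR, ARV]. Here $C$ is a small category with finite products and $yZ=C(Z,-)$.

- $\operatorname{Mod}C$ is cocomplete, and its sifted colimits are pointwise. Every model is a sifted colimit of representables. The embedding $y$ turns finite products into coproducts.
- $\operatorname{Mod}C\simeq\operatorname{Mod}\operatorname{Kar}C$, and the perfectly presentable models are the retracts of representables.
- For idempotent-complete $C,C'$, restriction $F\mapsto F^*$ is an equivalence between finite-product-preserving functors $C\to C'$ and right adjoints $\operatorname{Mod}C'\to\operatorname{Mod}C$ preserving sifted colimits. The left adjoint of $F^*$ sends $yZ$ to $yFZ$.

Part (a) of the next lemma is the familiar description of adjoining an indeterminate; compare [LS, AM].

**Lemma 1.** *Let $Z\in C$ be exponentiable.*

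*(a) The functor $yZ+(-)$ has a left adjoint, which sends $yW$ to $y(W^Z)$.*

*(b) Let $F:C\to C'$ preserve finite products. The map $yZ+F^*A\to F^*(yFZ+A)$ is invertible for all $A$ if and only if $F$ preserves all the exponentials $W^Z$.*

*Proof.* Let $z\in(yZ+A)(Z)$ be the generic element. Consider the natural map
$$A(W^Z)\to(yZ+A)(W),\qquad g\mapsto\mathrm{ev}(g,z).$$
For $A=y\Gamma$ it is the bijection $C(\Gamma,W^Z)\cong C(\Gamma\times Z,W)$. Both sides preserve sifted colimits in $A$, since sifted categories are connected. So the map is always bijective. Hence $yZ+(-)$ is restriction along $(-)^Z$, which proves (a).

Under this bijection, the map in (b) sends $g\in A(F(W^Z))$ to $F(\mathrm{ev})(g,z')$, with $z'$ generic. Again it suffices to test representables. There it is the map $C'(\Gamma,F(W^Z))\to C'(\Gamma\times FZ,FW)$ induced by $F(\mathrm{ev})$. ∎

**Proof of Theorem A.** By Lemma 1(a), $(\operatorname{Mod}L,yX)$ is a variety of order $n$, with $P_\tau=yX_\tau$.

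Conversely, let $(K,P)$ be a variety of order $n$. The isomorphism
$$K(P_{\sigma\to\tau},A)\cong K(P_\tau,P_\sigma+A)$$
shows inductively that every $P_\tau$ is perfectly presentable. Let $C^{\mathrm{op}}\subseteq K$ consist of the retracts of finite coproducts of the $P_\tau$. These objects are perfectly presentable, and $P$ is an $n$-generator of $C$.

The restricted Yoneda functor $K\to\operatorname{Mod}C$ preserves sifted colimits and reflects isomorphisms. It has a left adjoint because $K$ is cocomplete. The unit is invertible on representables, hence on all models. The triangle identity then makes the counit invertible. So $(K,P)$ comes from $\operatorname{Th}_n(C,P)$.

By the standard facts and Lemma 1(b), morphisms $\operatorname{Mod}L'\to\operatorname{Mod}L$ correspond to isomorphism classes of functors $F:\operatorname{Kar}L\to\operatorname{Kar}L'$ that preserve finite products and exponentials by bindable types, equipped with isomorphisms $FX_s\cong X'_s$. In particular, they are closed under composition.

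By induction on types, these isomorphisms extend uniquely to isomorphisms $FX_\Gamma\cong X'_\Gamma$ compatible with projections and evaluations. Conjugating $F$ by them gives a morphism $L\to L'$ representing the class of $F$. Uniqueness of the extension shows that it is the only one. ∎

**Proof of Theorem B.** Theories are Morita equivalent exactly when their idempotent completions are equivalent. This gives the first assertion.

We will repeatedly use the following observation.

> **(G)** A generator $Y$ has a morphism to every object.

Indeed, constant functions give maps $Y\to Y_\tau$, and hence maps to their products and retracts.

Suppose $X,Y$ are 2-generators of an idempotent-complete category $C$. Then $Z=X\times Y$ is exponentiable. By (G), both $X$ and $Y$ are retracts of $Z$. So $Z$ is a 2-generator, and the two theories are full corners of $\operatorname{Th}_2(C,Z)$.

Conversely, let $Y$ define a full corner. As a retract of $X$, it is exponentiable. The category $\langle Y\rangle_2$ is closed under $(-)^Y$. It contains $Y^X$, which is a retract of $X^X$, and therefore contains each $(Y^{Y^k})^X\cong(Y^X)^{Y^k}$. So it is closed under $(-)^X$. Since it contains $X$, it is all of $\operatorname{Kar}L$. ∎

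## 4. Normal forms and a diagonal argument

In Sections 4–6, fix a consistent presentation with first-order axioms and an order $n\ge2$. Put
$$C=\operatorname{Kar}L_n(\Sigma,E)=\langle X\rangle_n\subseteq\operatorname{Kar}\Lambda(\Sigma,E).$$
"Normal" means $\beta$-normal and $\eta$-long. The next lemma goes back to Breazu-Tannen [BT].

**Lemma 2.** *On normal forms, $\beta\eta E$-equality is the least congruence containing the substitution instances of $E$.*

*Proof.* Up to $\beta$-conversion, one use of an axiom $l=r$ replaces a subterm $(\lambda\bar x.l)\bar t$ by $(\lambda\bar x.r)\bar t$. Put a fresh constant $z$ in place of that abstraction and normalise. Then replace each $z\bar s$, from the inside out, by $l(\bar s)$ or by $r(\bar s)$ respectively. No redexes are created, because $l$ and $r$ are first-order. The results are the normal forms of the two sides, and they are congruent. ∎

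A *standard model* is a nonempty $E$-algebra $D$ together with interpretations of $\Sigma_1$ in the full type hierarchy $(D_\tau)$ over $D$. It gives a cartesian closed functor $[\![-]\!]:\operatorname{Kar}\Lambda(\Sigma,E)\to\mathbf{Set}$.

An exponential that exists in $C$ is not known in advance to be one in $\operatorname{Kar}\Lambda(\Sigma,E)$. So we use preservation of exponentials by $[\![-]\!]$ only for exponents in $\langle X\rangle_{n-1}$.

Fix an infinite standard model. For $W,Z\in C$, call a function $[\![W]\!]\to[\![Z]\!]$ *definable* if it equals $[\![t]\!](\pi,-)$ for some $t:\Pi\times W\to Z$ in $C$ and some parameter $\pi\in[\![\Pi]\!]$. Every element of $D_\tau$ with $\ell\tau<n$ is available as a parameter. In particular, all functions $D^k\to D^l$ are definable.

Write $W\preceq Z$ if there are definable functions $[\![W]\!]\to[\![Z]\!]\to[\![W]\!]$ whose composite is the identity. This is a preorder, and it is compatible with products.

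For the rest of this section let $n<\omega$.

**Lemma 3.** *Let $W\in\langle X\rangle_{n-1}$, and let $Z$ be exponentiable in $C$. If $W\preceq Z$ and $U\preceq V$, then $U^W\preceq V^Z$.*

*Proof.* Let $(i,r)$ and $(i',r')$ witness the two hypotheses, with a common parameter that we suppress. Currying in $C$ gives maps $\varphi\mapsto i'\varphi r$ and $\psi\mapsto r'\psi i$. By the $\beta$-law in $C$, their composite evaluated at $w$ is $r'i'\varphi(riw)$. At the chosen parameter this is interpreted as $\varphi(w)$. Since $[\![U^W]\!]$ is the actual function set, the composite is interpreted as the identity. ∎

Put $N_0=X$ and $N_{j+1}=X^{N_j}$. The next proof uses the Cantor–Lawvere diagonal argument [L2].

**Lemma 4.** *No exponentiable $Z\in C$ satisfies $N_{n-1}\preceq Z$.*

*Proof.* We first show that $W\preceq N_j$ for every $W\in\langle X\rangle_{j+1}$ and $j<n$. For $j=0$ this holds because $D$ is infinite. For $j>0$, the object $W$ is a retract of some $\prod_{l=1}^kX^{R_l}$ with $R_l\in\langle X\rangle_j$. Induction and Lemma 3 give
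$$W\preceq(X^k)^{N_{j-1}}\preceq N_j.$$

So if $N_{n-1}\preceq Z$, then $X^Z\preceq Z$. There is then a definable surjection $r:[\![Z]\!]\to[\![X^Z]\!]$. Choose $\nu:D\to D$ without fixed points. The function
$$z\mapsto\nu\bigl([\![\mathrm{ev}]\!](rz,z)\bigr)$$
is definable. By currying in $C$, it equals $[\![\mathrm{ev}]\!](a,-)$ for some $a\in[\![X^Z]\!]$. Write $a=rz_0$ and evaluate at $z_0$. This gives a fixed point of $\nu$, a contradiction. ∎

## 5. A dichotomy for retracts of types

The following proposition is the main step. It says that a retract of a product of types, if it maps to $X$, is either first-order or large enough to encode every function $D\to D$. Here $n=\omega$ is allowed.

**Proposition 5.** *Let $Y\in C$ have a morphism to $X$, and let $\kappa\ge|\Sigma|$ be infinite. There is a standard model $D$ of cardinality $\kappa$ with the following properties.*

*(a) Either $Y\in\langle X\rangle_1$ or $X^X\preceq Y$.*

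*(b) There is a $\kappa$-indexed family $(y_d)$ in $[\![Y]\!]$ such that any two morphisms $Y^k\to Y$, $k\ge1$, which agree at a tuple $(y_{d_1},\dots,y_{d_k})$ with distinct indices are equal.*

The construction adapts the reflection and reification maps of Berger and Schwichtenberg [BS]. We add tags to variables, so that a function can detect which input its arguments came from.

*Proof.* Choose a context $\Gamma=(\tau_1,\dots,\tau_h)$ of $n$-types and maps $s:Y\to\Gamma$, $r:\Gamma\to Y$ with $rs=1$. Write the components of $e=sr$ as $\lambda\bar a.u_l(\bar F,\bar a)$, where $\bar F:\Gamma$ and $u_l$ has base type.

**Step 1: the carrier.** Let $I$ be a set of cardinality $\kappa$. Use the following disjoint supplies of variables:

- one variable $c$ of base type;
- sets $V_j$ for $j\in I\sqcup\{*\}$, each with $\kappa$ variables of every type;
- the tuple $\bar F$, and a copy $\bar F^d$ of it for each $d\in I$.

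In this proof, "term" means a $\beta\eta E$-class of terms. The *default* term of a type is $\lambda\bar x.c$. A term *depends* on a variable $z\ne c$ if substituting the default for $z$ changes it.

Substituting defaults shows that every term has a representative whose free variables are among $c$ and those on which it depends. It also shows that an equality of terms holds in any context containing $c$ and the free variables of both sides.

The *erasure* $|t|$ is obtained by replacing every $\bar F^d$ by $\bar F$. Put $\operatorname{tag}(t)=j$ if $j$ is the unique element of $I$ such that $t$ depends on a variable of $V_j$. If there is no such unique element, put $\operatorname{tag}(t)=*$.

Let $D$ be the $E$-algebra of terms of base type. By consistency and Lemma 2, distinct variables are distinct terms. So $|D|=\kappa$.

**Step 2: the operators.** By recursion on $\tau=\bar\sigma\to o$, we define an element ${\uparrow}g\in D_\tau$ for each variable or $\Sigma_1$-constant $g:\tau$, and maps ${\downarrow_j}$ from $D_\tau$ to terms of type $\tau$. First,
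$$({\uparrow}g)(\bar\varphi)=g({\downarrow_j}\bar\varphi),\qquad\text{where } j=\operatorname{tag}\bigl(g({\downarrow_*}\bar\varphi)\bigr).$$

To define ${\downarrow_j}\varphi$, fix pairwise disjoint tuples $\bar x^1,\bar x^2,\dots$ of distinct variables in $V_j$, of types $\bar\sigma$. Put
$$t_k=\lambda\bar x^k.\,\varphi({\uparrow}\bar x^k).$$
If the sequence $|t_k|$ is eventually constant, let ${\downarrow_j}\varphi$ be the first $t_k$ whose erasure is that eventual value. Otherwise let it be $t_1$. At base type, ${\uparrow}g=g$ and ${\downarrow_j}$ is the identity.

Interpret each $g\in\Sigma_1$ by ${\uparrow}g$. No axiom mentions $\Sigma_1$, so this is a standard model.

For $f:I\to I$, define $\Phi^f\in[\![\Gamma]\!]$ as follows. With $j=\operatorname{tag}(F_l({\downarrow_*}\bar\varphi))$, put
$$\Phi^f_l(\bar\varphi)=\begin{cases}F_l^{f(j)}({\downarrow_j}\bar\varphi)&\text{if }j\in I,\\ F_l({\downarrow_*}\bar\varphi)&\text{if }j=*.\end{cases}$$

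**Step 3: a logical relation.** Fix $f$ and $i\in I$. Call a term *local* if it depends only on variables in $V_*$, $V_i$, $\bar F$ and $\bar F^{f(i)}$. A local term has tag $*$ if it is independent of $V_i$, and tag $i$ otherwise.

Call a term *separated* if it equals $p\,w_1\cdots w_q$, where

- $p$ is local and independent of $\bar F$, and
- each $w_k$ is local, has base type, and is independent of $V_i$.

Separated terms are local. Local terms independent of $\bar F$ are separated, and so are local terms of base type with tag $*$. Separated terms are closed under application, and under abstraction over $x\in V_i$, because
$$(p\bar w)(p'\bar w')=\bigl(\lambda\bar z\bar z'.\,p\bar z(p'\bar z')\bigr)\bar w\bar w',\qquad \lambda x.\,p\bar w=(\lambda\bar zx.\,p\bar z)\bar w.$$

Define a relation $\sim$ between $D_\tau$ and terms of type $\tau$. At base type, $v\sim t$ means that $v$ is separated and $|v|=t$. At function types, $\varphi\sim t$ means that $\varphi\psi\sim tt'$ whenever $\psi\sim t'$.

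We prove two claims simultaneously, by induction on types.

1. ${\uparrow}g\sim g$ for $g\in V_*\cup V_i\cup\Sigma_1$.
2. If $\varphi\sim t$ and $j\in\{*,i\}$, then ${\downarrow_j}\varphi$ is local with erasure $t$. Moreover, ${\downarrow_i}\varphi$ is separated.

For claim 2, apply claim 1 at the argument types. It shows that $\varphi({\uparrow}\bar x^k)$ is separated with erasure $t\bar x^k$. So every $t_k$ is local, and is separated when $j=i$. For large $k$ the tuple $\bar x^k$ is fresh for $t$, and then $|t_k|=t$ by $\eta$.

For claim 1, let $\bar\varphi\sim\bar t$. By claim 2 at the argument types, $g({\downarrow_*}\bar\varphi)$ is local with erasure $g\bar t$. If its tag is $*$, it is separated and is the value of $({\uparrow}g)(\bar\varphi)$. Otherwise that value is $g({\downarrow_i}\bar\varphi)$. This is an application of separated terms and has the same erasure.

The same two cases prove $\Phi_l^f\sim F_l$, because the head used in the second case is the separated term $F_l^{f(i)}$. Each operation of $\Sigma_0$ is related to its symbol, by closure under application. So the fundamental lemma of logical relations applies: every term, evaluated at related arguments, gives related results.

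For each $i$ and $l$, fix a tuple $\bar a^i_l$ of distinct variables in $V_i$ having the argument types of $\tau_l$. We conclude that
$$v_l(f,i):=\bigl([\![e]\!]\Phi^f\bigr)_l({\uparrow}\bar a^i_l)$$
is separated, relative to $(f,i)$, and has erasure $u_l(\bar F,\bar a^i_l)$.

**Step 4: proof of (a).** There are two cases.

*Case 1: for every $l$, some $v_l(f,i)$ is independent of $\bar F^{f(i)}$.* That term equals its erasure, so $u_l(\bar F,\bar a)=p\bar w$ is separated, where $\bar a=\bar a^i_l$. Substitute defaults for all variables other than $c$, $\bar F$ and $\bar a$. This gives an equation
$$u_l(\bar F,\bar a)=p(c,\bar a)\,w_1(c,\bar F)\cdots w_q(c,\bar F).$$
Collect $c$ and the base-type terms $w_k$ for all $l$. We see that $e\circ\mathrm{pr}:X\times\Gamma\to\Gamma$ factors through a finite power of $X$. For any $b:Y\to X$ we have
$$1_Y=r\circ e\circ\mathrm{pr}\circ\langle b,s\rangle.$$
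Hence $Y\in\langle X\rangle_1$.

*Case 2: for some $l$, every $v_l(f,i)$ depends on $\bar F^{f(i)}$.* Being local, it depends on no other $\bar F^d$. So there is one function $\delta:D\to I$ with
$$\delta(v_l(f,i))=f(i)\qquad\text{for all }f,i.$$

Identify $I$ with $D$ by a bijection. The encoding $f\mapsto\Phi^f$ is definable. Indeed, its $k$th component has the form $\bar\varphi\mapsto K_k(f(J_k\bar\varphi),\bar\varphi)$, for fixed functions $J_k,K_k$ whose types have level at most $\max(1,\ell\tau_k)<n$.

The decoding
$$\Phi\mapsto\bigl(i\mapsto\delta(\Phi_l({\uparrow}\bar a^i_l))\bigr)$$
is also definable, since $\delta$ and the components of $i\mapsto{\uparrow}\bar a^i_l$ have types of level $<n$. Encoding, then applying $[\![s]\!][\![r]\!]$, then decoding is the identity. Thus $X^X\preceq Y$.

**Step 5: proof of (b).** Choose disjoint tuples $\bar z_d:\Gamma$ of distinct variables in $V_*$, for $d\in I$. Put $y_d=[\![r]\!]({\uparrow}\bar z_d)$.

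Suppose $p,q:Y^k\to Y$ agree at $(y_{d_1},\dots,y_{d_k})$. Regard corresponding components of $s\circ p\circ r^k$ and $s\circ q\circ r^k$ as terms $t,t'$ in $\bar z_{d_1},\dots,\bar z_{d_k}$. They have the same value $\varphi$ at the arguments ${\uparrow}\bar z_{d_j}$. Step 3, for any $(f,i)$, gives $\varphi\sim t$ and $\varphi\sim t'$. So $t=t'$ by claim 2.

The context $\Gamma^k$ has a term of base type, which we may substitute for $c$. Hence the equality holds in $C$. As $s$ is monic and $r^k$ is split epic, $p=q$. ∎

## 6. Proof of Theorem C

Proposition 5 and Lemma 4 will give $Y\in\langle X\rangle_1$. The reverse containment needs a separate argument.

**Lemma 6.** *If $Y\in\langle X\rangle_1$ and $X\in\langle Y\rangle_n$, then $X\in\langle Y\rangle_1$.*

*Proof.* Let $Y$ be the image of an idempotent $\varepsilon$ on $X^k$. By consistency, $k\ge1$. Fix a variable $x:o$, which is never bound below.

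A *point* is a $k$-tuple $\bar y$ of terms in context $x$ with $\varepsilon(\bar y)=\bar y$. Points are the morphisms $X\to Y$. A *coordinate* is an entry of a point. Fix a coordinate $b_0$, for example an entry of $\varepsilon(x,\dots,x)$.

Each $Y_\tau$ is a retract of $Y^R$ for some context $R$ of bindable types over $X$. So $X$ is a retract of some $\prod_lY^{R_l}$, which is in turn a retract of $\prod_l(X^k)^{R_l}$. Thus there are $k$-tuples $\mu_l(x,\bar a)$ fixed by $\varepsilon$, and a term $\rho(\bar M)$ of base type, such that
$$x=\rho\bigl[\lambda\bar a.\mu_{lj}(x,\bar a)/M_{lj}\bigr].$$
The normal form of $\rho$ is a $\Sigma_0$-term applied to terms headed by an $M_{lj}$ or by a $\Sigma_1$-constant. After substitution, the former become coordinates. Hence
$$x=p(\bar b,\bar\alpha),\tag{1}$$
where $p$ is a $\Sigma_0$-term, the $\bar b$ are coordinates, and the $\bar\alpha$ are normal forms headed by $\Sigma_1$-constants.

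Call a term of any type *good* if it equals $g[\bar b'/\bar z]$ for some coordinates $\bar b'$ and some term $g$ not containing $x$. Other free variables are allowed in $g$.

Define $\theta$ on normal forms. It fixes $x$ and commutes with abstraction and with the operations of $\Sigma_0$. For any other head $h$, put
$$\theta(h\bar t)=\begin{cases}h(\theta\bar t)&\text{if all the terms }\bar t\text{ are good},\\ b_0&\text{otherwise.}\end{cases}$$
The map $\theta$ sends instances of axioms to instances of axioms, and goodness is invariant under equality. By Lemma 2, $\theta$ is well defined on $\beta\eta E$-classes.

For a normal form $g$ not containing $x$, and coordinates $\bar b'$, induction on $g$ gives
$$\theta(g[\bar b'/\bar z])=g[\theta\bar b'/\bar z],\tag{2}$$
because every argument met in the induction is good. Applying (2) to the components of $\varepsilon$ shows that $\theta$ sends points to points. Applying (2) again shows that it sends good terms to good terms.

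It follows that every $\theta\alpha_j$ is good, whichever clause defines it. By (1),
$$x=\theta x=p(\theta\bar b,\theta\bar\alpha)$$
is good. Write $x=g[\bar b'/\bar z]$, and replace any additional free variables by constant functions with value $b_0$. The resulting equation factors $1_X$ through a finite power of $Y$. ∎

**Proof of Theorem C.** The equivalence gives an $m$-generator $Y$ of $C$. By (G) there is a morphism $Y\to X$. Take the model of Proposition 5.

Put $Y_0=Y$ and $Y_{j+1}=Y^{Y_j}$, with exponentials taken in $C$. The object $Y_j$ is exponentiable whenever $j+1<m$.

Suppose $X^X\preceq Y$. Then also $X\preceq Y$, and Lemma 3 gives inductively
$$N_{j+1}\preceq Y_j\qquad(0\le j\le n-2).$$
Since $Y_{n-2}$ is exponentiable, this contradicts Lemma 4. So $Y\in\langle X\rangle_1$, by Proposition 5(a).

The two projections $Y^2\to Y$ are distinct. Otherwise $Y$ would be subterminal, and so would every object it generates, including $X$. This contradicts consistency. By Proposition 5(b), the $y_d$ are therefore distinct. Since $Y\in\langle X\rangle_1$ and all first-order functions are definable, it follows that $X\preceq Y$.

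Lemma 3 now gives $N_j\preceq Y_j$ for $j\le n-1$. If $m>n$, then $Y_{n-1}$ is exponentiable, again contradicting Lemma 4. Hence $m=n$. Lemma 6 then gives $\langle X\rangle_1=\langle Y\rangle_1$. ∎

Theorem C is false for $n=\omega$. The object $X\times X^X$ is then a generator, and its cardinality in an infinite standard model shows that it is not in $\langle X\rangle_1$. Theorem D therefore needs another argument at that order.

## 7. Proof of Theorem D

By Lemma 2, $\langle X\rangle_1$ is the idempotent completion of the Lawvere theory of $T$. So the underlying variety of $L_n(T)$ is $\operatorname{Alg}T$.

By the universal property of the typed $\lambda$-calculus [LS], $\operatorname{Kar}\Lambda(T)$ is the free idempotent-complete cartesian closed category on the finite-product category $\langle X\rangle_1$. An equivalence $\operatorname{Alg}T\simeq\operatorname{Alg}T'$ therefore induces an equivalence $\operatorname{Kar}\Lambda(T)\simeq\operatorname{Kar}\Lambda(T')$ that matches the subcategories $\langle-\rangle_1$. It then matches the subcategories $\langle-\rangle_n$. This proves the implication from right to left.

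For the converse, assume by symmetry that $n\le m$. If $n$ is finite, apply Theorem C.

Let $n=m=\omega$. Identify $\operatorname{Kar}\Lambda(T)$ with $\operatorname{Kar}\Lambda(T')$, and call the two generators $X$ and $Y$. Suppose that $X\notin\langle Y\rangle_1$. Choose an infinite $\kappa$ bounding both signatures.

Apply Proposition 5(a) to the presentation $T'$ and the object $X$. This gives a $T'$-algebra $D'$ of size $\kappa$ with
$$\bigl|[\![X]\!]_{D'}\bigr|\ge2^\kappa.$$

Next apply Proposition 5 to $T$ and the object $Y$, obtaining a model $D$ of size $\kappa$. The set $A=[\![Y]\!]_D$ is a $T'$-algebra. The cartesian closed functors $[\![-]\!]_D$ and $[\![-]\!]_A$ agree on the generic $T'$-algebra, so they are isomorphic. In particular, $\bigl|[\![X]\!]_A\bigr|=\kappa$.

By Proposition 5(b), $A$ contains a free $T'$-algebra on $\kappa$ generators. So a subalgebra of $A$ maps homomorphically onto $D'$. Following Friedman [Fr], extend the graph of this partial surjection to a logical relation between the two full type hierarchies.

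By induction, the relation is a partial surjection at every type. At a function type, single-valuedness follows from surjectivity on arguments and single-valuedness on results. Surjectivity follows from single-valuedness on arguments, by choosing preimages of results.

Present $X$ as the image of an idempotent $e$ of $\Lambda(T')$. By the fundamental lemma, its two interpretations preserve the relation. Let $\psi$ be a fixed point of $[\![e]\!]_{D'}$, and let $\varphi$ be a preimage of $\psi$. Then $[\![e]\!]_A\varphi$ is a fixed point of $[\![e]\!]_A$ and is also a preimage of $\psi$. Therefore
$$2^\kappa\le\bigl|[\![X]\!]_{D'}\bigr|\le\bigl|[\![X]\!]_A\bigr|=\kappa,$$
a contradiction. So $X\in\langle Y\rangle_1$, and by symmetry $Y\in\langle X\rangle_1$. The two varieties are equivalent. ∎

## 8. Proof of Theorem E

Let $C_G$ be the category of finite $G$-sets that have a fixed point. It is cartesian closed and idempotent-complete. Every injection in it splits: send the complement of the image to a fixed point.

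Let $\Omega=2^G$. Equivariant maps $W\to\Omega$ correspond to subsets of $W$. So every object embeds in a finite power of $\Omega$, and $C_G=\langle\Omega\rangle_1$.

The free Boolean algebra with $G$-action on $k$ generators is the power set of $\Omega^k$. By finite Stone duality, the powers of $\Omega$ form the Lawvere theory of these algebras. Thus $\operatorname{Mod}C_G$ is their category. By Theorem B, it remains to find the 2-generators of $C_G$.

A generator has at least two elements. It is also faithful, because a group element acting trivially on $X$ acts trivially on every object of $\langle X\rangle_2$.

Conversely, let $X\in C_G$ be faithful with $q\ge2$ elements. An enumeration of $X$ spans a free orbit in $X^q$. The two projections are distinct fixed points of $X^{X^2}$. Extension by zero and currying give embeddings
$$\Omega\hookrightarrow2^{X^q}\hookrightarrow X^{X^{q+2}}.$$
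So $\Omega\in\langle X\rangle_2$, and $X$ is a generator.

Now let $G=\mathbb Z/2^k$, with subgroups $1=H_0<\dots<H_k=G$. For $W\in C_G$, we claim that $\langle W\rangle_1$ consists of the objects $W'$ such that

- every stabiliser occurring in $W'$ occurs in $W$, and
- $W'$ has only one fixed point if $W$ has only one.

These conditions pass to products and retracts, because the subgroups form a chain. Conversely, let $w\in W$ have stabiliser $H$, and let $p\ne w$ be a fixed point. The set $\{w,p\}^N$ supplies at least $2^N-1$ points of $W^N$ with stabiliser $H$. So any $W'$ satisfying the conditions embeds in a power of $W$. This proves the claim.

In particular, there are only finitely many subcategories $\langle W\rangle_1$. The $k+1$ generators
$$1\sqcup G,\qquad 2\sqcup G/H_0\sqcup\dots\sqcup G/H_j\quad(0\le j<k)$$
give a strictly increasing chain of them.

For a category $\mathcal A$ in this chain, count the subcategories $\langle W\rangle_1$ with $W\in\mathcal A$. This finite number is invariant under equivalence of categories, and it strictly increases along the chain. The $k+1$ idempotent-complete categories are therefore pairwise inequivalent, and so are their categories of models. ∎

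The smallest of these examples is $\{-1,0,1\}$ with the sign action. Its second-order theory of all equivariant operations has Boolean algebras with an involutive automorphism as its category of models. Its first-order theory does not. For the first-order Morita theory of such equivariant clones, see Bergman and Berman [BB].
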